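# A short elementary proof of the Dai–Kosov–Murasko theorem on empirical $p$-th moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Kosov and Murasko proved that, for $p>2$, empirical $p$-th moments approximate the true moments uniformly over the unit ball of an $N$-dimensional $p$-convex space, with a sample size proportional to $\varepsilon^{-p}+\varepsilon^{-2}\log(2N)$. Their proof uses generic chaining, operator entropy estimates, entropy duality and Lewis's change of density. We prove the full theorem without these tools. We encode a vector by successive integer corrections, bound the total size of the corrections directly from the definition of $p$-convexity, and apply Hoeffding's inequality with a union bound. The proof also makes the dependence on the convexity constant explicit.

## 1. Introduction

A norm on a real linear space is *$p$-convex with constant $R>0$* if

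$$
\Big\|\frac{x+y}{2}\Big\|\le\max\{\|x\|,\|y\|\}-R\|x-y\|^p\qquad\text{whenever }\|x\|,\|y\|\le1. \tag{1}
$$

Taking $\|x\|=1$ and $y=0$ shows that $R\le 1$. Throughout, $p>2$ is fixed and $B$ is the closed unit ball. We write $a\lesssim b$ for $a\le Cb$, where $C$ depends **only on $p$**.

**Theorem 1.** *There are constants $C_0,c_0>0$, depending only on $p$, with the following property. Let $(\Omega,\mu)$ be a probability space, and let $X\subset L_\infty(\mu)$ be an $N$-dimensional real space whose norm is $p$-convex with constant $R$. Suppose that $H\ge M>0$ and*

$$
\sup_{f\in B}\|f\|_\infty^p\le H,\qquad \sup_{f\in B}\|f\|_{L_p(\mu)}^p\le M .
$$

*If $\varepsilon\in(0,1)$ and*

$$
m\ge \frac{C_0}{R}\,\frac HM\big(\varepsilon^{-p}+\varepsilon^{-2}\log_2(2N)\big),
$$

*then independent samples $\xi^1,\dots,\xi^m$ with distribution $\mu$ satisfy*

$$
\Big|\frac1m\sum_{k=1}^m|f(\xi^k)|^p-\|f\|_{L_p(\mu)}^p\Big|\le\varepsilon M\|f\|^p\qquad\text{for all }f\in X
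$$

*with probability at least $1-\exp(-c_0m\varepsilon^2M/H)$.*

### Previous results

Theorem 1 is due to Dai, Kosov and Murasko [DKM2, Theorem 1.1], with an unspecified constant $C(p,R)$ in place of $C_0/R$. Earlier bounds of this kind, under additional Euclidean assumptions, were proved by Guédon and Rudelson [GR] and Kosov [K].

The principal special case is the $L_p(\mu)$ norm with $M=1$ and $H=KN$. For fixed $K,p,\varepsilon$, the sufficient sample size was $N(\log N)^{\min\{3,p\}}$ in [K, DT], then $N\log N(\log\log N)^{p-1}$ in [DKM1], and finally the optimal $N\log N$ in [DKM2].

To my knowledge, the proof in [DKM2] is the only previous proof of the theorem. The later papers [PT, DK] on $p>2$ concern specially chosen points rather than independent samples.

### What is new

The contribution of this paper is a short proof that relies on none of the cited works. Its probabilistic inputs are the inequalities of Markov and Chebyshev, and Hoeffding's inequality for a vector $\eta$ of independent uniform signs:

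$$
\mathbb P\big(|\langle\eta,w\rangle|>\|w\|_2\sqrt{2t}\,\big)\le2e^{-t}\qquad(w\in\mathbb R^m,\ t\ge0). \tag{2}
$$

The two proofs compare as follows.

| Used in [DKM2] | Used here instead |
|---|---|
| Talagrand's generic chaining tail bound; the estimates of chaining functionals from [K] | A telescoping sum, inequality (2) and a union bound |
| The $\ell_\infty$ entropy bound from [K]; Rademacher type of the dual; Cobos's theorem and a uniform version of it; entropy duality | An explicit encoding (Lemmas 3 and 4) |
| Lewis's change of density; a dyadic splitting of the sample; binomial moment bounds | Cramer's rule and Markov's inequality |

The explicit factor $1/R$ is a by-product. Its exponent cannot be improved, as the remark at the end shows.

### The key estimate

Theorem 1 follows by symmetrization from the next proposition.

**Proposition 2.** *Let $X$ be a finite-dimensional space whose norm satisfies (1). Let $a_1,\dots,a_m\in X^*$ satisfy $s_k:=\|a_k\|^p\le1$, and let $D\ge1/R$. Put*

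$$
T=\Big\{x\in B:\ \sum_{k=1}^m|a_k(x)|^p\le D\Big\},\qquad L=\log\Big(1+R\sum_{k=1}^ms_k\Big).
$$

*For every $u\ge0$, with probability at least $1-e^{-u}$,*

$$
\sup_{x\in T}\Big|\sum_{k=1}^m\eta_k|a_k(x)|^p\Big|\lesssim D(RD)^{-1/p}+\sqrt{D(u+L/R)} .
$$

The idea is to describe $x$ by answering questions about the numbers $a_k(x)$. Each answer corrects the prediction made by the point of least norm consistent with the earlier answers. A nonzero correction forces this least norm to increase, so all corrections at all scales share a single budget. We first ask for $a_k(x)$ roughly, and we ask for it accurately only if it turns out to be large. The logarithmic factor $L$ is then paid only for the rough questions. This is why $\log N$ multiplies $\varepsilon^{-2}$ and not $\varepsilon^{-p}$.

Several ingredients have precedents:

- Measuring progress by the least norm on a convex set is the idea behind Talagrand's ellipsoid theorem [T].
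- Zhang [Z] derived covering numbers from mistake bounds for online prediction. Burstein, Iosevich and Krause [BIK1, BIK2] use multiscale correction records, an entropy potential and weighted union bounds for restricted isometries and bounded orthonormal systems.
- The view of chaining as variable-length coding is due to Maurer; see [CR].
- Splitting $|t|^p$ by height is classical [BLM]. Essentially the same pieces as ours appear in [DK], and a decomposition by both height and relative accuracy appears in [PT].

Sections 2 and 3 prove Proposition 2. There we discard zero functionals and assume that $0<s_k\le 1$ for all $k$. Section 4 deduces Theorem 1.

## 2. Encoding a vector by corrections

### Queries

A *state* is a nonempty compact convex set $F\subset B$. It has a point $y$ of least norm, which is unique by (1). The initial state is $B$.

A *query* is a pair $(k,d)$ with $1\le k\le m$ and $d>0$. An *answer* is an integer $z$. It determines an *estimate* $b$ and the next state $F'$:

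$$
b=a_k(y)+2zd,\qquad F'=\{w\in F:\ |a_k(w)-b|\le d\}.
$$

If $F'$ is empty, the process stops. As $z$ ranges over $\mathbb Z$, the sets $F'$ cover $F$. For $x\in F$, the *true answer* is the least $z$ for which $x\in F'$. The corresponding estimate satisfies $|a_k(x)-b|\le d$.

**Lemma 3.** *Let $x\in B$, and let $z_1,z_2,\dots$ be the true answers to successive queries $(k_1,d_1),(k_2,d_2),\dots$. Then*

$$
\sum_i\frac{|z_i|\,d_i^p}{s_{k_i}}\le\frac1R .
$$

*Proof.* Consider one query $(k,d)$ with true answer $z$. Let $y$ and $y'$ be the points of least norm before and after it. Both lie in the convex set $F$, so the minimality of $y$ and (1) give

$$
\|y\|\le\Big\|\frac{y+y'}2\Big\|\le\|y'\|-R\|y'-y\|^p .
$$

If $z\ne0$, then $|a_k(y'-y)|\ge(2|z|-1)d\ge|z|d$. Since $|z|^p\ge|z|$ for integers, in all cases

$$
\|y'\|-\|y\|\ge R\,\frac{|a_k(y'-y)|^p}{s_k}\ge R\,\frac{|z|\,d^p}{s_k}.
$$

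Sum over the queries. The left sides telescope, and all the norms lie in $[0,1]$. ∎

### Splitting by height

For $j\ge1$ put

$$
\delta_j=2^{-j},\qquad \phi_j(t)=\min\{|t|,6\delta_j\}^p-\min\{|t|,3\delta_j\}^p .
$$

Then $\sum_{j\ge1}\phi_j(t)=|t|^p$ for $|t|\le1$. The function $\phi_j$ vanishes on $[-3\delta_j,3\delta_j]$, takes values in $[0,(6\delta_j)^p]$, and has Lipschitz constant at most $p(6\delta_j)^{p-1}$.

For $x\in T$ put

$$
\Phi_j(x)=\big(\phi_j(a_k(x))\big)_{k=1}^m\in\mathbb R^m,\qquad S_j(x)=\{k:\ |a_k(x)|>\delta_j\}.
$$

Summing a geometric series for each $k$ gives

$$
\sum_{j\ge1}\delta_j^p\,|S_j(x)|\le2\sum_{k=1}^m|a_k(x)|^p\le2D. \tag{3}
$$

### The encoding

A *weight* is a function $\pi:\mathbb R^m\to[0,1]$ with countable support and $\sum_v\pi(v)\le1$. One may think of $\log(1/\pi(v))$ as the length of a description of $v$.

**Lemma 4.** *Let $0<\theta\le1$. There are maps $v_j:T\to\mathbb R^m$ and weights $\pi_j$, $j\ge1$, such that every $x\in T$ satisfies*

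$$
|v_j(x)_k-\Phi_j(x)_k|\lesssim\theta\,\delta_j^p\,\mathbf 1_{\{k\in S_j(x)\}}\qquad\text{for all }j,k, \tag{4}
$$

$$
\sum_{j\ge1}\delta_j^p\log\frac1{\pi_j(v_j(x))}\lesssim\frac{L+\theta^{-p}\log(2+RD\theta^p)}{R}. \tag{5}
$$

*Proof.* Consider the following procedure. It starts from the state $B$ and runs in rounds $j=1,2,\dots$, keeping its state from one round to the next. Round $j$ outputs a vector in $\mathbb R^m$ by doing the following for $k=1,\dots,m$ in turn.

1. Make the *coarse query* $(k,\delta_j)$, and let $b$ be the estimate.
2. If $|b|\le2\delta_j$, set the $k$-th coordinate of the output to $0$.
3. Otherwise, make the *fine query* $(k,\theta\delta_j)$, let $b'$ be the estimate, and set the $k$-th coordinate to $\phi_j(b')$.

Each query and each output is determined by the answers received so far.

*True answers define $v_j$.* Let $v_j(x)$ be the output of round $j$ when all answers are true for $x$. In step 2 we have $|a_k(x)|\le3\delta_j$, so the output $0$ equals $\phi_j(a_k(x))$. In step 3 we have $k\in S_j(x)$ and $|a_k(x)-b'|\le\theta\delta_j$. The Lipschitz bound for $\phi_j$ gives (4). We also see that round $j$ makes at most $|S_j(x)|$ fine queries.

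*Random answers define $\pi_j$.* For $\alpha>0$, consider the probability distribution $P_\alpha(z)=\frac{e^\alpha-1}{e^\alpha+1}\,e^{-\alpha|z|}$ on $\mathbb Z$. It satisfies

$$
\log\frac1{P_\alpha(z)}\le\alpha|z|+\frac2{e^\alpha-1}. \tag{6}
$$

Run the same procedure, drawing each answer afresh from $P_\alpha$, where

$$
\alpha=\begin{cases}L/s_k&\text{for a coarse query about }a_k,\\ \beta:=\log(1+RD\theta^p)&\text{for a fine query.}\end{cases}
$$

Let $\pi_j(v)$ be the probability that this random run completes round $j$ and outputs $v$ in that round. Then $\pi_j$ is a weight, and it does not depend on $x$.

*Proof of (5).* Fix $x\in T$. Let $c_j$ be the sum of $\log(1/P_\alpha(z))$ over the true answers $z$ in round $j$. The random run reproduces all the true answers in the first $j$ rounds with probability $e^{-(c_1+\dots+c_j)}$, and in that case it outputs $v_j(x)$. Hence the left side of (5) is at most

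$$
\sum_j\delta_j^p(c_1+\dots+c_j)\le2\sum_j\delta_j^pc_j .
$$

We estimate the last sum using (6).

First consider the terms $\alpha|z|$. For a query $(k,d)$ in round $j$, the product $\delta_j^p\alpha$ equals $Ld^p/s_k$ if the query is coarse, and $\beta\theta^{-p}d^p$ if it is fine. In both cases it is at most $(L+\beta\theta^{-p})\,d^p/s_k$. By Lemma 3, these terms contribute at most $(L+\beta\theta^{-p})/R$ to $\sum_j\delta_j^pc_j$.

Next consider the terms $2/(e^\alpha-1)$. Since $s_k\le1$, convexity gives $e^{L/s_k}-1\ge(e^L-1)/s_k$. By the definitions of $L$ and $\beta$, and by (3), these terms contribute at most

$$
\sum_j\delta_j^p\Big(\frac{2\sum_ks_k}{e^L-1}+\frac{2|S_j(x)|}{e^\beta-1}\Big)\le\frac2R+\frac{4D}{RD\theta^p}=\frac{2+4\theta^{-p}}R .
$$

Adding the two contributions proves (5). ∎

## 3. Proof of Proposition 2

Choose the integer $n\ge0$ with

$$
2^n\le(RD)^{1/p}<2^{n+1}.
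$$

For $1\le\ell\le n$, let $v_j^\ell$ and $\pi_j^\ell$ be given by Lemma 4 with $\theta=2^{-\ell}$. Put $v_j^0\equiv0$, and let $\pi_j^0$ be the unit mass at $0$. Then (4) and (5) also hold for $\ell=0$, with $\theta=1$.

**The union bound.** For $j\ge1$, $1\le\ell\le n$ and vectors $v,v'$ with $\pi_j^\ell(v)\pi_j^{\ell-1}(v')>0$, put

$$
t_{j\ell}(v,v')=u+j+\ell+\log\frac1{\pi_j^\ell(v)}+\log\frac1{\pi_j^{\ell-1}(v')} .
$$

By (2), the inequalities

$$
|\langle\eta,v-v'\rangle|\le\|v-v'\|_2\sqrt{2t_{j\ell}(v,v')} \tag{7}
$$

hold simultaneously outside an event of probability at most

$$
2e^{-u}\sum_{j,\ell\ge1}e^{-j-\ell}=\frac{2e^{-u}}{(e-1)^2}\le e^{-u}.
$$

Fix $\eta$ satisfying all of (7). Fix $x\in T$ and omit it from the notation. We have

$$
\Big|\sum_{k=1}^m\eta_k|a_k(x)|^p\Big|=\Big|\sum_j\langle\eta,\Phi_j\rangle\Big|\le\sum_j\|\Phi_j-v_j^n\|_1+\sum_{\ell=1}^n\sum_j|\langle\eta,v_j^\ell-v_j^{\ell-1}\rangle| . \tag{8}
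$$

**The remainder.** By (4) and (3),

$$
\sum_j\|\Phi_j-v_j^n\|_1\lesssim2^{-n}\sum_j\delta_j^p|S_j|\lesssim2^{-n}D .
$$

**The increments.** Fix $\ell$ and write $t_j=t_{j\ell}(v_j^\ell,v_j^{\ell-1})$. By (4),

$$
\|v_j^\ell-v_j^{\ell-1}\|_2\lesssim2^{-\ell}\delta_j^p|S_j|^{1/2}.
$$

Since $RD\,2^{-\ell p}<2^{(n-\ell+1)p}$ and $\sum_j\delta_j^p(j+\ell)\lesssim \ell\le2^{\ell p}/R$, inequality (5), applied for $\ell$ and $\ell-1$, gives

$$
\sum_j\delta_j^pt_j\lesssim u+\frac{L+2^{\ell p}(n-\ell+1)}R .
$$

Now (7), the Cauchy–Schwarz inequality and (3) yield

$$
\begin{aligned}
\sum_j|\langle\eta,v_j^\ell-v_j^{\ell-1}\rangle|
&\lesssim2^{-\ell}\Big(\sum_j\delta_j^p|S_j|\Big)^{1/2}\Big(\sum_j\delta_j^pt_j\Big)^{1/2}\\
&\lesssim2^{-\ell}\sqrt{D(u+L/R)}+2^{\ell(p/2-1)}\sqrt{n-\ell+1}\,\sqrt{D/R}.
\end{aligned}
$$

Sum over $1\le\ell\le n$. The first terms add up to at most $\sqrt{D(u+L/R)}$. The second terms add up to at most

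$$
2^{n(p/2-1)}\sqrt{D/R}\,\sum_{i\ge0}2^{-i(p/2-1)}\sqrt{i+1}\lesssim2^{-n}D,
$$

because $p>2$ and $2^{np/2}\le\sqrt{RD}$.

Insert these bounds in (8). Since $2^{-n}<2(RD)^{-1/p}$, the proposition follows. ∎

## 4. Proof of Theorem 1

Replace the norm by $H^{1/p}\|\cdot\|$ and $M$ by $M/H$. This preserves (1) and the conclusion, so we may assume that $H=1$.

Fix measurable representatives of a basis of $X$. After setting them to zero on a null set, we have $|f(\omega)|\le1$ for all $f\in B$ and all $\omega$. All suprema and existence statements below can be restricted to a countable dense subset of $B$, so they define measurable functions and events.

Put $W=mM$. The hypothesis on $m$ reads

$$
RW\ge C_0\big(\varepsilon^{-p}+\varepsilon^{-2}\log_2(2N)\big). \tag{9}
$$

We take $C_0\ge8$, so that $RW\ge1$ and $\varepsilon^2W\ge C_0\ge8$.

Let $Z(f)=\sum_k|f(\xi^k)|^p$. For $f\in B$ we have $\operatorname{Var}Z(f)\le\mathbb EZ(f)\le W$. By homogeneity, it suffices to bound the probability of

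$$
A=\{\exists f\in B:\ |Z(f)-\mathbb EZ(f)|>\varepsilon W\}.
$$

**Step 1: the usual symmetrization.** If $A$ occurs, it has a witness $f$ with $Z(f)\le2W$. Indeed, if $Z(f)>2W$, scale $f$ down until $Z(f)=2W$. Then $Z(f)-\mathbb EZ(f)\ge W>\varepsilon W$.

Let $Z'$ be defined from an independent copy $(\tilde\xi^k)$ of the sample. Fix a sample in $A$ and such a witness $f$. By Chebyshev's inequality, $|Z'(f)-\mathbb EZ'(f)|\le\varepsilon W/2$ with probability at least $1-4/(\varepsilon^2W)\ge1/2$. Therefore

$$
\mathbb P(A)\le2\,\mathbb P\big(\exists f\in B:\ Z(f)+Z'(f)<4W,\ \ |Z(f)-Z'(f)|>\varepsilon W/2\big).
$$

Take independent uniform signs $\eta_k$, and exchange $\xi^k$ with $\tilde\xi^k$ whenever $\eta_k=-1$. This preserves the joint distribution of the samples and the sum $Z+Z'$. It turns $Z(f)-Z'(f)$ into $\sum_k\eta_k\big(|f(\xi^k)|^p-|f(\tilde\xi^k)|^p\big)$. By the triangle inequality,

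$$
\mathbb P(A)\le4\,\mathbb P\Big(\exists f\in B:\ Z(f)<4W,\ \ \Big|\sum_k\eta_k|f(\xi^k)|^p\Big|>\varepsilon W/4\Big). \tag{10}
$$

We shall apply Proposition 2 conditionally on the sample, with $a_k(f)=f(\xi^k)$ and $D=4W$. Then $s_k=s(\xi^k)$, where $s(\omega)=\sup_{f\in B}|f(\omega)|^p\le1$.

**Step 2: the size of $L$.** Choose $f_1,\dots,f_N\in B$ maximizing the absolute value of their determinant in fixed coordinates (an Auerbach basis). By Cramer's rule, every $f\in B$ is a linear combination of the $f_i$ with coefficients in $[-1,1]$. Thus $s^{1/p}\le\sum_i|f_i|$, and so $\int s\,d\mu\le N^pM$.

Since $e^t\le1+2t$ on $[0,1]$, independence gives $\mathbb E\exp(\sum_ks_k)\le\exp(2N^pW)$. By Markov's inequality, $\sum_ks_k\le3N^pW$ outside an event of probability at most $e^{-W}$. For such samples,

$$
L\le\log(4N^pRW)\lesssim\log(2N)+(RW)^{1-2/p}. \tag{11}
$$

**Step 3: conclusion.** Put $u=c\,\varepsilon^2W$, where $c\in(0,1]$. Fix a sample satisfying (11). By Proposition 2, with probability at least $1-e^{-u}$ over the signs, every $f\in B$ with $Z(f)\le4W$ satisfies

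$$
\frac1W\Big|\sum_k\eta_k|f(\xi^k)|^p\Big|\lesssim(RW)^{-1/p}+\sqrt{\frac{\log(2N)}{RW}}+\sqrt{\frac uW}\le\varepsilon\big(C_0^{-1/p}+C_0^{-1/2}+\sqrt c\,\big).
$$

The last inequality uses (9). Choose $c$ small and then $C_0$ large, both depending only on $p$, so that the left side is at most $\varepsilon/4$ and $cC_0\ge2\log8$. Then $2\log 8\le u\le W$, and (10) gives

$$
\mathbb P(A)\le4(e^{-W}+e^{-u})\le8e^{-u}\le e^{-u/2}.
$$

In the original normalization $W=mM/H$. This proves Theorem 1 with $c_0=c/2$. ∎

**Remark (the dependence on $R$).** The factor $R^{-1}$ in Theorem 1 cannot be replaced by $R^{-\gamma}$ with $\gamma<1$. Let $\mu$ be uniform on $N$ points, and give $X=\mathbb R^N$ the norm defined by

$$
\|f\|^p=\|f\|_\infty^p+\|f\|_{L_p(\mu)}^p .
$$

We may take $H=M=1$, and $\|f\|^p\le(N+1)\|f\|_{L_p(\mu)}^p$. Suppose that $\rho=\max\{\|f\|,\|g\|\}\le1$. Clarkson's scalar inequality $|\frac{a+b}2|^p+|\frac{a-b}2|^p\le\frac12(|a|^p+|b|^p)$ gives

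$$
p\Big(\rho-\Big\|\frac{f+g}2\Big\|\Big)\ge\rho^p-\Big\|\frac{f+g}2\Big\|^p\ge\Big\|\frac{f-g}2\Big\|_{L_p(\mu)}^p\ge\frac{\|f-g\|^p}{2^p(N+1)} .
$$

So (1) holds with $R^{-1}=p2^p(N+1)$. If $m\le N/2$, the indicator $f$ of the unsampled points vanishes on the sample, while $\|f\|_{L_p(\mu)}^p\ge\frac12\ge\frac14\|f\|^p$. Hence, for any fixed $\varepsilon<1/4$, more than $N/2$ samples are necessary, whereas $R^{-\gamma}\log(2N)=o(N)$.
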